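\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{\Large\bf On the number of commodities needed to eliminate subtours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subtour elimination constraints $x(\delta(S))\ge2$ of the complete graph $K_n$ have a classical extended formulation with $n-1$ commodities and $O(n^3)$ inequalities.
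We show that no multicommodity flow formulation has fewer commodities, even if the capacities and the supplies of different commodities may be coupled by arbitrary convex constraints.
On the other hand, all constraints with $|S|\le s$ can be enforced with $O(s\log^2(n/s))$ commodities, which is optimal up to the logarithmic factor.
In particular, a linear program with $o(n^3)$ inequalities eliminates all subtours of any prescribed size $o(n)$.
The lower bounds concern flow formulations only, and the extension complexity of the full system remains open.
\end{abstract}

\section{Introduction}

For an integer $n\ge3$, let $V=\{1,\dots,n\}$ and $E=\binom V2$.
For $S\subseteq V$, denote by $\delta(S)$ the set of edges with exactly one end in $S$, and write $x(F)=\sum_{e\in F}x_e$ for $x\in\R^E$ and $F\subseteq E$.
For an integer $1\le s\le n/2$, put
\[
P_{n,s}:=\bigl\{x\in\R_{\ge0}^E:\ x(\delta(S))\ge2\text{ whenever }1\le|S|\le s\bigr\}
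\qquad\text{and}\qquad P_n:=P_{n,\lfloor n/2\rfloor}.
\]
Since $\delta(S)=\delta(V\setminus S)$, the points of $P_n$ satisfy $x(\delta(S))\ge2$ for all nonempty proper subsets $S$.
These are the \emph{subtour elimination constraints} of Dantzig, Fulkerson, and Johnson~\cite{DFJ}.
Together with the degree equations they define the standard relaxation of the traveling salesman problem.
Up to scaling, $P_n$ is also the blocker of the cut dominant of $K_n$.

Although $P_n$ has exponentially many facets, it is the projection of a polyhedron with $O(n^3)$ facets.
This follows from the multicommodity flow formulation of Wong~\cite{Wong}; see also Claus~\cite{Claus}.
The single-commodity formulation of Gavish and Graves~\cite{GG} has only $O(n^2)$ inequalities, but it is strictly weaker~\cite{PS}.
It is natural to ask whether the subtour elimination constraints have an exact formulation with $o(n^3)$ inequalities.

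For the spanning tree polytope, the same question was a well-known problem, publicized by Goemans.
Khoshkhah and Theis~\cite{KT} showed that rectangle coverings cannot give a lower bound above $O(n^2\log n)$, and Pokutta~\cite{Pokutta} studied symmetric formulations.
Very recently, Pelleriti~\cite{Pelleriti} proved that every extended formulation of the spanning tree polytope has $\Omega(n^3/\log^7n)$ inequalities.
We know of no way to transfer this bound to $P_n$.
One difference is that a tree can be tight for exponentially many of its defining inequalities, whereas a point of $P_n$ is tight for only $O(n^2)$ cuts.
To our knowledge, the best lower bound for $P_n$ is the trivial $\Omega(n^2)$.

In this note, we answer the question for formulations by multicommodity flows.
We fall short of answering it for arbitrary extended formulations.
A \emph{$d$-commodity flow} is a family of vectors $\phi_{uv}\in\R^d$, indexed by the ordered pairs of distinct vertices, with $\phi_{vu}=-\phi_{uv}$.
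Its \emph{supply} is the family $z=(z_u)_{u\in V}$ given by $z_u=\sum_{v\ne u}\phi_{uv}$.

\begin{definition}\label{def:flow}
A \emph{$d$-commodity formulation} consists of a convex set $Z\subseteq(\R^d)^V$ and, for each ordered pair of distinct vertices, a compact convex set $K_{uv}\subseteq\R^d$ that has $0$ in its interior and satisfies $K_{vu}=-K_{uv}$.
Its \emph{feasible region} is the set of all $x\in\R^E_{\ge0}$ for which there is a $d$-commodity flow $\phi$ with supply in $Z$ such that $\phi_{uv}\in x_{uv}K_{uv}$ for all $u\ne v$.
\end{definition}

The condition on the interior says that every commodity may use every edge.
Apart from this, the model is very permissive.
The commodities may share the capacity of an edge in any convex manner, and the rule may vary from edge to edge.
Their sources, sinks and amounts may be variables.
We do not require the sets $Z$ and $K_{uv}$ to be polyhedral or symmetric, and we do not charge for their descriptions.

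Let $\kappa(n,s)$ be the least $d$ for which some $d$-commodity formulation has a feasible region $Q$ with
\[
P_n\subseteq Q\subseteq P_{n,s}.
\]
Thus $\kappa(n,s)$ is the number of commodities needed to eliminate all subtours on at most $s$ vertices without cutting off any point of $P_n$.
Take $K_{uv}=[-1,1]^{n-1}$, and let the $i$th commodity carry two units from vertex $i$ to vertex $n$.
The max-flow min-cut theorem then gives the classical bound.

\begin{theorem}[\cite{Wong,Claus}]\label{thm:classical}
The polyhedron $P_n$ is the feasible region of an $(n-1)$-commodity formulation. In particular, $\kappa(n,s)\le n-1$ for all $s$.
\end{theorem}

Our first result shows that far fewer commodities suffice when $s$ is small compared with $n$.

\begin{theorem}\label{thm:upper}
For all $1\le s\le n/2$, we have
\[
\kappa(n,s)=O\bigl(s\log^2(n/s)\bigr).
\]
Moreover, the formulation can be written as a linear program with $O\bigl(n^2s\log^2(n/s)\bigr)$ inequalities.
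\end{theorem}

Our second result is a lower bound. It holds for any range of sizes of $S$, and it already applies to formulations that guarantee slightly more than half of the required cut value.

\begin{theorem}\label{thm:lower}
Let $1\le a\le s\le n/2$ be integers and let $\gamma>1$.
Suppose that the feasible region $Q$ of a $d$-commodity formulation contains the incidence vector of every Hamilton cycle, and that $x(\delta(S))\ge\gamma$ for all $x\in Q$ and all $S$ with $a\le|S|\le s$.
Then
\[
d\ge\min\{2s+1,n\}-2a+1.
\]
\end{theorem}

For example, the balanced cuts with $n/3\le|S|\le n/2$ alone require $n/3-O(1)$ commodities.
Taking $a=1$ and combining the three theorems, we obtain the following corollary.

\begin{corollary}\label{cor:main}
The least number of commodities in a formulation of $P_n$ is exactly $n-1$. For all $1\le s\le n/2$,
\[
\min\{2s,n-1\}\le\kappa(n,s)\le O\bigl(s\log^2(n/s)\bigr).
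\]
In particular, $\kappa(n,s)=o(n)$ if and only if $s=o(n)$.
\end{corollary}

The note is arranged as follows.
Section~\ref{sec:prelim} collects notation and two classical theorems.
In Section~\ref{sec:upper}, we prove Theorem~\ref{thm:upper} by covering the small cuts with random terminal sets, each of which costs only logarithmically many commodities.
In Section~\ref{sec:lower}, we prove Theorem~\ref{thm:lower} by turning a formulation into an odd map on a sphere.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and all implicit constants are absolute.
For $z\in(\R^d)^V$ and $S\subseteq V$, write $z(S)=\sum_{u\in S}z_u$.
If $z$ is the supply of a flow $\phi$, then the terms inside $S$ cancel, and so
\begin{equation}\label{eq:div}
z(S)=\sum_{u\in S,\ v\notin S}\phi_{uv}.
\end{equation}
In particular, $z(V)=0$.

Formulations can be combined as follows.

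\begin{lemma}\label{lem:product}
If $Q$ and $Q'$ are the feasible regions of a $d$-commodity and a $d'$-commodity formulation, then $Q\cap Q'$ is the feasible region of a $(d+d')$-commodity formulation.
\end{lemma}

\begin{proof}
Use the capacity sets $K_{uv}\times K'_{uv}$ and the supply set $Z\times Z'$.
\end{proof}

We say that a set $R\subseteq V$ \emph{isolates} a set $S\subseteq V$ if $|R\cap S|=1$.
We need the fractional form of a theorem of Lov\'asz and Cherkassky.

\begin{theorem}[\cite{Lovasz76,Cherkassky}]\label{thm:LC}
Let $x\in\R^E_{\ge0}$ and $R\subseteq V$ with $|R|\ge2$. For $t\in R$, let
\[
\lambda_t=\min\{x(\delta(S)):S\cap R=\{t\}\}.
\]
There are nonnegative weights on the paths joining two distinct vertices of $R$ such that the paths through each edge $e$ have total weight at most $x_e$, and the paths ending at each $t\in R$ have total weight $\lambda_t$.
\end{theorem}

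The theorem is often stated for even integer capacities, as the existence of a path packing of total weight $\frac12\sum_t\lambda_t$.
Since the weight ending at $t$ can never exceed $\lambda_t$, such a packing has the stated property.
Real capacities follow by scaling and compactness.

We also use the Borsuk--Ulam theorem in the following form; see~\cite{Matousek}.

\begin{theorem}\label{thm:BU}
If $d<D$, then every continuous map $\Phi$ from the unit sphere of $\R^D$ to $\R^d$ with $\Phi(-c)=-\Phi(c)$ has a zero.
\end{theorem}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The proof has two steps.
First, we enforce all the constraints whose sets are isolated by a fixed $R$.
One commodity for each vertex of $R$ would clearly do, but we show that $\lceil\log_2|R|\rceil$ commodities are enough if they share the capacities.
Second, we isolate every small set with a short list of sets $R$.

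The plan is borrowed from the minimum cut algorithm of Li and Panigrahi~\cite{LP}, who sample terminal sets and find all their isolating cuts with logarithmically many maximum flows, using binary labels.
Their last step depends on the cuts found earlier.
A linear program cannot adapt in this way, and Theorem~\ref{thm:LC} takes the place of that step.

\begin{lemma}\label{lem:isolate}
Let $R\subseteq V$ with $|R|\ge2$, and let $\ell=\lceil\log_2|R|\rceil$.
There is an $\ell$-commodity formulation whose feasible region is
\[
Q_R:=\bigl\{x\in\R^E_{\ge0}:\ x(\delta(S))\ge2\text{ whenever $R$ isolates $S$}\bigr\}.
\]
It can be written as a linear program with $O(n^2\ell)$ inequalities.
\end{lemma}

\begin{proof}
Give the vertices $t\in R$ distinct labels $\sigma(t)\in\{-1,1\}^\ell$.
Let every $K_{uv}$ be the unit ball of the norm $\|\cdot\|_1$ in $\R^\ell$, and let
\[
Z=\bigl\{z:\ z_v=0\text{ for all }v\notin R,\quad\ip{\sigma(t)}{z_t}\ge2\text{ for all }t\in R\bigr\}.
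\]
Each condition $\|\phi_{uv}\|_1\le x_{uv}$ takes $2\ell+1$ linear inequalities, with auxiliary variables for the absolute values.
This gives the bound on the size.

Suppose that $x$ is feasible, with flow $\phi$ and supply $z$, and let $S\cap R=\{t\}$.
Then $z(S)=z_t$, so \eqref{eq:div} gives
\[
2\le\ip{\sigma(t)}{z(S)}\le\|z(S)\|_1\le\sum_{u\in S,\ v\notin S}\|\phi_{uv}\|_1\le x(\delta(S)).
\]
Hence $x\in Q_R$.

Conversely, let $x\in Q_R$, and take the weighted paths from Theorem~\ref{thm:LC}.
Here $\lambda_t\ge2$ for all $t\in R$.
For a path of weight $w$ with ends $t$ and $t'$, choose a coordinate $j$ with $\sigma(t)_j\ne\sigma(t')_j$.
Send $w$ units of commodity $j$ along the path, from the end whose $j$th sign is $+1$ to the end whose $j$th sign is $-1$.
Let $\phi$ be the sum of these flows, and let $z$ be its supply.

By the triangle inequality, $\|\phi_{uv}\|_1\le x_{uv}$ for every edge.
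A path contributes to the supply only at its ends, so $z_v=0$ for $v\notin R$.
At either end $t$, its contribution is $w\,\sigma(t)_j$ times the $j$th unit vector, which adds $w$ to $\ip{\sigma(t)}{z_t}$.
Therefore $\ip{\sigma(t)}{z_t}=\lambda_t\ge2$, and $x$ is feasible.
\end{proof}

The next lemma is the random construction of selective families due to Koml\'os and Greenberg~\cite{KG}.
We include the proof because we also need to control the sizes of the sets.

\begin{lemma}\label{lem:selective}
Let $q\le n$ be a power of $2$.
There is a family $\mathcal R_q$ of $O(q\log(en/q))$ sets $R\subseteq V$, each with $2\le|R|\le6n/q$, such that every $S$ with $q/2<|S|\le\min\{q,n/2\}$ is isolated by a member of $\mathcal R_q$.
\end{lemma}

\begin{proof}
Let $R$ contain each vertex independently with probability $p=1/(2q)$, and fix a set $S$ as in the statement.
Then $1/4<p|S|\le1/2$, so
\[
\Prb\bigl[|R\cap S|=1\bigr]=p|S|(1-p)^{|S|-1}\ge\frac14\cdot\frac12=\frac18 .
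\]
Since $|V\setminus S|\ge|S|$, the set $R\setminus S$ is empty with probability at most $e^{-1/4}<4/5$.
By Markov's inequality, it has more than $10pn=5n/q$ elements with probability at most $1/10$.
The sets $R\cap S$ and $R\setminus S$ are independent.
Thus, with probability at least $1/80$, the set $R$ isolates $S$ and satisfies $2\le|R|\le6n/q$.

Take $m=\lceil81q\log(en/q)\rceil$ independent copies of $R$, and keep those with $2\le|R|\le6n/q$.
There are at most $(en/q)^q$ choices of $S$.
The expected number of them that are isolated by none of the kept sets is at most $(en/q)^qe^{-m/80}<1$.
Hence some outcome gives the required family.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $q_0$ be the power of $2$ with $s\le q_0<2s$, and note that $q_0\le n$.
Let $\mathcal R$ be the union of the families $\mathcal R_q$ over $q\in\{1,2,4,\dots,q_0\}$, and put
\[
Q=\bigcap_{R\in\mathcal R}Q_R .
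\]
Every $R\in\mathcal R$ has at least two elements, so a set that it isolates is neither empty nor equal to $V$.
Hence $P_n\subseteq Q$.
Every $S$ with $1\le|S|\le s$ is isolated by some $R\in\mathcal R$, so $Q\subseteq P_{n,s}$.

By Lemmas~\ref{lem:product} and~\ref{lem:isolate}, the set $Q$ is the feasible region of a formulation with $d=\sum_{R\in\mathcal R}\lceil\log_2|R|\rceil$ commodities and $O(n^2d)$ inequalities.
By Lemma~\ref{lem:selective}, the family $\mathcal R_q$ contributes $O(q\log^2(en/q))$ to $d$.
Writing $q=2^{-j}q_0$, we get
\[
d=O\Bigl(\sum_{j\ge0}2^{-j}s\,\bigl(j+\log(en/s)\bigr)^2\Bigr)=O\bigl(s\log^2(n/s)\bigr),
\]
where the last step uses $n/s\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Throughout this section, we fix a $d$-commodity formulation that satisfies the hypotheses of Theorem~\ref{thm:lower}.
Call a set $S$ \emph{relevant} if $a\le|S|\le s$.

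We first show that the constraint of each relevant set is certified by a single linear combination of the commodities.
We then extend these certificates linearly along chains of sets and apply the Borsuk--Ulam theorem.
Such extensions are familiar from Tucker's lemma and the topological proofs of Kneser's conjecture~\cite{Lovasz78,Matousek}.

\begin{lemma}\label{lem:certificate}
For every relevant set $S$, there is a vector $\alpha(S)\in\R^d$ such that
\begin{itemize}
\item[(i)] $\ip{\alpha(S)}{k}\le1$ for all $u\in S$, $v\notin S$ and $k\in K_{uv}$, and
\item[(ii)] $\ip{\alpha(S)}{z(S)}\ge\gamma$ for all $z\in Z$ with $z(V)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
K=\conv\bigcup_{u\in S,\ v\notin S}K_{uv}
\qquad\text{and}\qquad
C=\{z(S):z\in Z,\ z(V)=0\}.
\]
The set $K$ is compact and convex and has $0$ in its interior.
The set $C$ is convex, and it is nonempty because $Q$ is nonempty.

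We claim that $C\cap\beta K=\emptyset$ for every $0<\beta<\gamma$.
Suppose not, and let $z\in Z$ satisfy $z(V)=0$ and $z(S)\in\beta K$.
Since each $K_{uv}$ is convex, we can write
\[
z(S)=\sum_{u\in S,\ v\notin S}x_{uv}k_{uv},
\qquad\text{where }k_{uv}\in K_{uv},\quad x_{uv}\ge0,\quad\sum_{u\in S,\ v\notin S}x_{uv}=\beta .
\]
Put $\phi_{uv}=x_{uv}k_{uv}$ on the edges of $\delta(S)$.
The difference between $z$ and the supply of this partial flow sums to zero over $S$, and also over $V\setminus S$.
It can therefore be routed along a spanning tree of $S$ and a spanning tree of $V\setminus S$.
This extends $\phi$ to a flow with supply $z$.

Each $K_{uv}$ has $0$ in its interior, so $\phi_{uv}\in x_{uv}K_{uv}$ also holds on the edges outside $\delta(S)$ once we make $x_{uv}$ large enough there.
The resulting point $x$ lies in $Q$ and has $x(\delta(S))=\beta<\gamma$, contrary to our hypothesis.
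This proves the claim.

By the claim, $C$ is disjoint from the interior of $\gamma K$.
The separation theorem gives a nonzero vector $\alpha$ with
\[
\inf_{y\in C}\ip{\alpha}{y}\ge\gamma\max_{k\in K}\ip{\alpha}{k}.
\]
The maximum on the right is positive, and we scale $\alpha$ so that it equals $1$.
\end{proof}

Set $\alpha(S)=0$ for the sets that are not relevant, including the empty set.
For $t\in\R^V$, define
\[
\Psi(t):=\int_0^\infty\Bigl(\alpha\bigl(\{v:t_v>\tau\}\bigr)-\alpha\bigl(\{v:t_v<-\tau\}\bigr)\Bigr)\,d\tau\ \in\R^d .
\]
Clearly $\Psi(-t)=-\Psi(t)$.
The map $\Psi$ is also continuous: if $\|t-t'\|_\infty\le\varepsilon$, then the two bounded integrands differ only on a set of measure at most $2n\varepsilon$.

Call a vector $t\ne0$ \emph{admissible} if, for every $\tau\ge0$, each of the sets $\{v:t_v>\tau\}$ and $\{v:t_v<-\tau\}$ is either empty or relevant.

\begin{lemma}\label{lem:nonzero}
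If $t$ is admissible, then $\Psi(t)\ne0$.
\end{lemma}

\begin{proof}
List the vertices as $v_1,\dots,v_n$ so that $t_{v_1}\ge\dots\ge t_{v_n}$.
The incidence vector of the Hamilton cycle $v_1v_2\cdots v_nv_1$ lies in $Q$.
Let $\phi$ be a flow that witnesses this, and let $z\in Z$ be its supply.
Then $\phi_{uv}\in K_{uv}$ on the edges of the cycle, and $\phi_{uv}=0$ on all other edges.
Put $\psi=\phi_{v_1v_n}$.

Let $S=\{v_1,\dots,v_j\}$ be a relevant initial segment.
By \eqref{eq:div}, we have $z(S)=\psi+\phi_{v_jv_{j+1}}$.
Lemma~\ref{lem:certificate} gives
\[
\ip{\alpha(S)}{\psi}=\ip{\alpha(S)}{z(S)}-\ip{\alpha(S)}{\phi_{v_jv_{j+1}}}\ge\gamma-1 .
\]
If $S=\{v_j,\dots,v_n\}$ is a relevant final segment, then $z(S)=-\psi+\phi_{v_jv_{j-1}}$, and the same calculation gives $-\ip{\alpha(S)}{\psi}\ge\gamma-1$.

For $\tau\ge0$, the set $\{v:t_v>\tau\}$ is an initial segment and the set $\{v:t_v<-\tau\}$ is a final segment.
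Both are relevant when nonempty, and at least one is nonempty when $\tau<\|t\|_\infty$.
Integrating over $\tau$, we obtain
\[
\ip{\Psi(t)}{\psi}\ge(\gamma-1)\|t\|_\infty>0 .\qedhere
\]
\end{proof}

It remains to find a sphere of admissible vectors.

\begin{lemma}\label{lem:sphere}
Let $N=\min\{2s+1,n\}$ and $D=N-2a+1$.
There is a continuous map $c\mapsto t(c)$ from the unit sphere of $\R^D$ to the set of admissible vectors such that $t(-c)=-t(c)$.
\end{lemma}

\begin{proof}
Note that $N\ge2s\ge2a$, so $D\ge1$.
Given a unit vector $c\in\R^D$, put
\[
y_v=\sum_{i=1}^Dc_iv^i\qquad\text{for }v=1,\dots,N,
\]
and let $y_{(1)}\le\dots\le y_{(N)}$ be these values in increasing order.
Let $L=y_{(a)}$ and $U=y_{(N+1-a)}$.
Let $\mu$ be the median of the values, that is, the middle value if $N$ is odd and the mean of the two middle values if $N$ is even.
Then $L\le\mu\le U$.
Define $t=t(c)$ by
\[
t_v=\min\{\max\{y_v,L\},U\}-\mu\quad\text{for }v\le N,
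\qquad t_v=0\quad\text{for }v>N .
\]
This depends continuously on $c$.
Replacing $c$ by $-c$ replaces $(L,\mu,U)$ by $(-U,-\mu,-L)$, and hence $t$ by $-t$.

If $L=U$, then a nonconstant polynomial of degree at most $D$ takes the same value at $N+2-2a=D+1$ points, which is impossible.
So $L<U$, and therefore $t\ne0$.

By the choice of $\mu$, at most $\lfloor N/2\rfloor\le s$ coordinates of $t$ are positive.
If some coordinate is positive, then the largest value $U-\mu$ is taken by at least $a$ coordinates.
Hence every nonempty set $\{v:t_v>\tau\}$ with $\tau\ge0$ is relevant.
The same argument applies to $-t$, so $t$ is admissible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:nonzero} and~\ref{lem:sphere}, the map $c\mapsto\Psi(t(c))$ is a continuous odd map from the unit sphere of $\R^D$ to $\R^d$ that has no zero.
Theorem~\ref{thm:BU} gives $d\ge D=\min\{2s+1,n\}-2a+1$.
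\end{proof}

\section{Concluding remarks}

We have shown that the classical formulation of the subtour elimination constraints uses the least possible number of commodities.
We have also determined, up to a factor $O(\log^2(n/s))$, how many commodities are needed for the subtours on at most $s$ vertices.
It would be interesting to find the exact order of $\kappa(n,s)$ when $s=o(n)$.

The main problem left open is whether $P_n$ has an arbitrary extended formulation with $o(n^3)$ inequalities.
Theorem~\ref{thm:upper} reduces this to the balanced cuts.
Namely, suppose that for every fixed $\varepsilon>0$ some linear program with $o(n^3)$ inequalities is feasible for all points of $P_n$ and implies the constraints with $\varepsilon n\le|S|\le n/2$.
The remaining constraints cost only $O(\varepsilon\log^2(1/\varepsilon)n^3)$ further inequalities, so $P_n$ would have a formulation of size $o(n^3)$.
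Theorem~\ref{thm:lower} shows that such a program cannot be a flow formulation with $o(n)$ commodities.

Finally, Theorem~\ref{thm:upper} remains valid when the degree equations $x(\delta(\{v\}))=2$ are added, but our proof of Theorem~\ref{thm:lower} does not, because Lemma~\ref{lem:certificate} uses large capacities on the two sides of a cut.
We do not know whether a formulation that exploits these equations can manage with $o(n)$ commodities.

\end{document}
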